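# Locally minimax estimation in the hidden Markov mixture model with unknown flip probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $Y_i=\eta_i\theta+\xi_i\in\mathbb R^d$, $i\le n$, where the signs $\eta_i$ form a Markov chain with unknown flip probability $\delta$. Karagulyan and Ndaoud asked whether $\theta$ can be estimated at the local minimax rate without knowing $\delta$; their adaptive bound loses a polynomial factor. We give a spectral estimator that attains the known-$\delta$ rate, with no logarithmic loss, outside a narrow window of signal strengths. We also show that the window cannot be removed. It disappears when $d\gtrsim\log\log n$ for bounds in probability, and when $d\gtrsim\log n$ for mean squared error. In addition, we remove the logarithmic factor from the lower bound of Zhang and Weinberger and determine the minimax rate for estimating $\delta$.

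## 1. Introduction

### 1.1 Model

We observe
$$Y_i=\eta_i\theta+\xi_i,\qquad i=1,\dots,n,\quad n\ge2 .$$
The labels form a Markov chain on $\{-1,1\}$ with uniform initial law and flip probability $\delta\in[0,1/2]$. Put $\rho=1-2\delta$. The noise vectors are i.i.d., independent of the labels, isotropic and 1-sub-Gaussian: $\mathbb E\xi_i\xi_i^\top=I$ and $\mathbb Ee^{\langle v,\xi_i\rangle}\le e^{\|v\|^2/2}$. The loss is
$$L=L(\hat\theta,\theta)=\min\{\|\hat\theta-\theta\|^2,\ \|\hat\theta+\theta\|^2\}.$$

Throughout,
$$s=\|\theta\|^2,\qquad b=s+\delta,\qquad \Lambda=\frac{ns^2}{b},\qquad r_D=\min\Big\{s,\frac{sD}{\Lambda}\Big\}=\min\Big\{s,\ \frac Dn\Big(1+\frac\delta s\Big)\Big\},$$
with $\Lambda=r_D=0$ if $s=0$. The effective signal-to-noise ratio $\Lambda$ increases with $s$ and satisfies $\Lambda\le ns\le nb$. Moreover,
$$\max\{\sqrt{\delta\Lambda/n},\ \Lambda/n\}\le s\le\sqrt{\delta\Lambda/n}+\Lambda/n. \tag{1}$$
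The rate $r_d$ is largest at $\Lambda=d$, where it has the order of the *global rate* $\sqrt{\delta d/n}+d/n$.

The letters $c,C$ denote positive absolute constants that may change between occurrences. Matrix norms are operator norms.

### 1.2 Previous results

**Known $\delta$.** Wu and Zhou [WZ] found the local minimax rate for $\delta=1/2$. Zhang and Weinberger [ZW] introduced the block-averaging spectral estimator for general $\delta$. For Gaussian noise and $2\le d\le n\delta$, they proved a lower bound of order $\sqrt{r_d/\log n}$ on the minimax value of $\mathbb E\sqrt L$ over the sphere $\|\theta\|^2=s$.

Karagulyan and Ndaoud [KN] call an estimator *locally minimax optimal* if, for every $\theta$, with probability at least $1-c_1e^{-c_0d}$,
$$L\lesssim\phi,\qquad \phi\asymp \frac dn+\min\Big\{\sqrt{\frac{\delta d}n},\ \frac{\delta d}{ns}\Big\}.$$
Note that $r_d\lesssim\phi$. They attain the rate $\phi$ when $\delta$ is known.

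**Unknown $\delta$.** The best result I know is the final theorem of [KN]. For $s\le1$ and $d\le n$, with probability at least $1-c_1\log(n/d)e^{-c_0d}$, their estimator satisfies
$$L\lesssim\min\Big\{\sqrt{\frac{\delta d}n},\ \frac{d\,\ell^{**}}{n^2s}\Big\}+\frac dn,\qquad \ell^{**}\asymp n\wedge\max\Big\{d,\ n\delta,\ ns,\ \frac{(\delta s)^{2/3}n^{4/3}}{d^{1/3}}\Big\}. \tag{2}$$
This gives the global rate but not the local one. For example, at $s=\delta=\sqrt{d/n}$ it gives $(d/n)^{5/6}$, whereas $r_d\asymp d/n$. They ask whether a fully adaptive, locally minimax estimator exists, and conjecture that the adaptive and non-adaptive rates differ in general.

**Estimating $\delta$.** For known $\theta$ with $s\le1$, [ZW] give an upper bound of order $\log n/(s\sqrt n)$ and a lower bound of order $1/\sqrt n$. [KN] pose the high-dimensional minimax rate as a second open problem. In recent work on label recovery, Kaddouri and Ndaoud [KaN] estimate $\delta$ adaptively within a constant factor in the regime where the labels can be recovered. That regime requires $s^2/(s+d/n)\gtrsim\delta$.

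### 1.3 New results

Define
$$\lambda_P(\delta)=\log\log\big(e^e+\min\{n\delta,1/\delta\}\big),\qquad \lambda_E(\delta)=\log(e+n\delta).$$

**Theorem 1 (adaptive upper bounds).** The following hold for all $n\ge2$ and $d\ge1$.

(a) For each $D\ge d$ there is an estimator, depending only on the data and $D$, such that for every $(\theta,\delta)$, with probability at least $1-e^{-D}$,
$$L\le C\begin{cases}s,&\text{if } D<\Lambda<C\lambda_P(\delta),\\ r_D,&\text{otherwise.}\end{cases}$$

(b) There is an estimator, depending only on the data, such that for every $(\theta,\delta)$,
$$\mathbb EL\le C\begin{cases}s,&\text{if } d<\Lambda<C\lambda_E(\delta),\\ r_d+e^{-d}/n,&\text{otherwise.}\end{cases}$$

Take $D=d$ in (a). If $d\gtrsim\log\log n$, then $s\lesssim r_d$ inside the window, so the estimator is fully adaptive and locally minimax optimal. The probability in (2) is positive only when $d\gtrsim\log\log n$. Thus Theorem 1 replaces (2) by the known-$\delta$ rate wherever (2) is informative.

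The next theorem shows that the rate and both windows have the right order. Write $P_{\theta,\delta}$ for the law of the data, and $P_0$ for the law at $\theta=0$, which does not depend on $\delta$. An estimator *succeeds* at $(\theta,\delta)$ if $P_{\theta,\delta}(L<s/9)\ge1/2$, and *fails* otherwise.

**Theorem 2 (lower bounds).** Let the noise be standard Gaussian, and let $\hat\theta$ be any estimator.

(a) If $d\ge2$, then for all $s>0$ and $\delta\in[0,1/2]$,
$$\sup_{\|\theta\|^2=s}P_{\theta,\delta}\big(L\ge r_d/1600\big)\ge1/4 .$$
This holds even if $\hat\theta$ uses $s$ and $\delta$.

(b) Let $z>0$. For $i\ge1$ put $\delta_i=16^{-i}$ and choose any $\theta_i$ with $\|\theta_i\|^2=\sqrt{z\delta_i/n}$. Then $\hat\theta$ succeeds at $(\theta_i,\delta_i)$ for at most $4e^{10z}$ indices $i$.

(c) Suppose $\mathbb E_0\|\hat\theta\|^2\le Kd/n$ with $K\ge1$, and put $c_K=1/(22+2\log(9K))$. Then $\hat\theta$ fails, and hence $\mathbb EL\ge s/18$, at every $(\theta,\delta)$ with $d\le\Lambda\le c_K\log(n\delta)$.

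To compare (b) with Theorem 1(a), take a large $H\le\sqrt n$ and $z=\frac1{20}\log\log H$. The number of grid points with $\min\{n\delta_i,1/\delta_i\}\in[\sqrt H,H]$ is of order $\log H$. At each of them, $z/2\le\Lambda\le z\asymp\lambda_P(\delta_i)$. Every estimator fails at all but at most $4\sqrt{\log H}$ of these points. Taking $H=\sqrt n$ shows that if $d=o(\log\log n)$, no adaptive estimator attains even the global rate with probability $1/2$.

**Corollary (global adaptive risk).** The estimator of Theorem 1(b) satisfies, for every $\delta$,
$$\sup_\theta\mathbb EL\le C\Big(\sqrt{\frac{\delta\,(d+\log(e+n\delta))}{n}}+\frac dn\Big).$$
For Gaussian noise and $d\ge2$, every estimator with $\mathbb E_0\|\hat\theta\|^2\le Kd/n$ satisfies the reverse inequality for every $\delta$, with a constant depending only on $K$.

The condition at $\theta=0$ holds for any estimator that is rate-optimal at $\delta=0$.

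*Proof.* The upper bound follows from Theorem 1(b), (1) and $\lambda_E\le1+n\delta$. For the lower bound, use (1) with Theorem 2(a) at $\Lambda=d$. If $c_K\log(n\delta)\ge d$, also use Theorem 2(c) at $\Lambda=c_K\log(n\delta)$. ∎

**Theorem 3 (estimating the flip probability).** Let the noise be standard Gaussian, $s>0$ and $1/n\le\delta_0\le1/2$. Then
$$\inf_{\hat\delta}\ \sup_{\|\theta\|^2=s,\ \delta\le\delta_0}\mathbb E|\hat\delta-\delta|\asymp\begin{cases}\delta_0,& ns^2\le c\,\delta_0d,\\[1mm] \sqrt{\dfrac{\delta_0}n}\Big(1+\dfrac{\delta_0}s\Big),& ns^2\ge C\delta_0d .\end{cases}$$
If $\theta$ is known, then for every $s>0$ the minimax risk has the order of the smaller of these two expressions.

So the dimension only sets a threshold. Above it, $\delta$ can be estimated as well as if $\theta$ were known. This includes cases with $s\ll\delta$, where the labels cannot be recovered. The case $\delta_0=1/2$ closes the gap left in [ZW].

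The estimator in Theorem 3 uses the class parameters. All thresholds in this paper are located up to constant factors, and I have not optimized the constants.

### 1.4 Standard facts

We use the following; see [V] and [T].

- **(F1)** Let $X_1,\dots,X_m\in\mathbb R^p$ be i.i.d., isotropic and 1-sub-Gaussian, and let $y\ge p$. With probability at least $1-e^{-y}$, $\|m^{-1}\sum X_jX_j^\top-I\|\le C(\sqrt{y/m}+y/m)$ [V, Theorem 4.6.1]. Any 1-sub-Gaussian $X\in\mathbb R^p$ has $\|X\|^2\le Cy$ with the same probability.
- **(F2)** Say that $X$ has *variance proxy* $v$ if $\mathbb Ee^{uX}\le e^{u^2v/2}$ for all real $u$. Then $\mathbb Ee^{aX^2}\le(1-2av)^{-1/2}$ for $0\le a<1/(2v)$.
- **(F3)** A centered $\sqrt v$-Lipschitz function of a standard Gaussian vector has variance proxy $v$.
- **(F4)** For every event $\mathcal A$, $\mathrm{KL}(P\|Q)\ge P(\mathcal A)\log(1/Q(\mathcal A))-\log2$.

## 2. The estimator

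For $1\le k\le n$, take $m_k=\lfloor n/k\rfloor\ge n/(2k)$ consecutive blocks of length $k$. Write $\bar Y_j,\bar\eta_j,\bar\xi_j$ for the averages over block $j$. Following [ZW, KN], set
$$M_k=\frac1{m_k}\sum_{j=1}^{m_k}\bar Y_j\bar Y_j^\top-\frac Ik .$$
Its mean is $g_k(\delta)\theta\theta^\top$, where
$$g_k(\delta)=\mathbb E\bar\eta_1^2=k^{-2}\sum_{i,j=1}^k\rho^{|i-j|}.$$
Let $T_k$ be the top eigenvalue of $M_k$, and $v_k$ a corresponding unit eigenvector.

The polynomial loss in (2) comes from replacing the unknown factor $g_k(\delta)$ by 1. We estimate this factor instead, by comparing two scales.

**Two-scale correction.** Put
$$B=384^2,\qquad \mathcal J_k=[0,\min\{1/2,B/k\}],\qquad R_k=g_{2k}/g_k .$$
For $k\le n/2$ with $T_k>0$, define
$$\hat\delta_k=\operatorname*{argmin}_{a\in\mathcal J_k}\Big|R_k(a)-\frac{T_{2k}}{T_k}\Big|,\qquad \hat\theta_k=\sqrt{\frac{T_k}{g_k(\hat\delta_k)}}\;v_k .$$
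The minimizer is unique by Lemma 1(c). If $T_k\le0$, set both estimates to zero.

**Choice of scale.** Let $\mathcal K=\{1,2,4,\dots,2^J\}$ be the set of powers of two not exceeding $n/2$. Fix weights satisfying
$$w_k\ge d,\qquad\sum_{k\in\mathcal K}e^{-w_k}\le1 .$$
Put
$$\tau_k(y)=\sqrt{\frac y{nk}}+\frac yn,\qquad Q_k=\min\Big\{\sqrt k\,T_k,\ \frac1{\sqrt k}\Big\}.$$
Call $k\in\mathcal K$ *significant* if $T_k>2A\tau_k(w_k)$, where $A$ is the absolute constant of Lemma 3. Scale-dependent thresholds of this kind are standard in multiscale testing [DS].

If no scale is significant, output $\hat\theta=0$. Otherwise let $\hat k$ be the smallest maximizer of $Q_k$ among the significant scales, and output $\hat\theta=\hat\theta_{\hat k}$.

The population version of $Q_k$ peaks at $k\asymp1\vee b^{-1}$, which is the right block length. The computation requires $O(\log n)$ eigenvalue problems and one monotone scalar inversion.

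## 3. Proof of Theorem 1

### 3.1 Three lemmas

**Lemma 1.** For every $k\ge1$:

(a) $|g_k'|\le2k/3$ and $1-2k\delta/3\le g_k(\delta)\le\min\{1,1/(k\delta)\}$.

(b) $\bar\eta_1$ has variance proxy $g_k(\delta)$.

(c) On $\mathcal J_k$ we have $g_k\ge c$ and $-R_k'\ge ck$.

*Proof.* (a) Use $g_k(0)=1$, $\sum_{i,j\le k}|i-j|\le k^3/3$ and $\sum_{j\in\mathbb Z}\rho^{|j|}\le1/\delta$.

(b) This is the one-dimensional case of Newman's Gaussian inequality [N]. Odd moments vanish. For $i_1\le\dots\le i_{2p}$, independence of the flips gives
$$\mathbb E\,\eta_{i_1}\cdots\eta_{i_{2p}}=\prod_{l=1}^p\rho^{\,i_{2l}-i_{2l-1}}.$$
This is one of the nonnegative terms in Wick's formula for a Gaussian vector with the same covariance. Hence $\mathbb E\bar\eta_1^{2p}\le(2p-1)!!\,g_k^p$, and (b) follows by summing the exponential series.

(c) Write $g_k=k^{-2}\sum_{j\ge0}\beta_j(k-j)_+\rho^j$, where $\beta_0=1$ and $\beta_j=2$ for $j\ge1$. Then
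$$g_k^2\,\partial_\rho R_k=\frac1{4k^4}\sum_{0\le i<j}\beta_i\beta_j(j-i)\rho^{i+j-1}\big[(2k-j)_+(k-i)_+-(2k-i)_+(k-j)_+\big].$$
The bracket equals $k(j-i)$ for $j\le k$, and is nonnegative for $j>k$.

Let $h=\lceil k/(8B)\rceil\le k$. On $\mathcal J_k$ we have $(h-1)\delta\le1/8$, so $\rho^l\ge1/2$ for $0\le l\le2h-2$. Keeping only the terms with $j\le h$, and using $g_k\le1$, gives
$$\partial_\rho R_k\ge\frac1{8k^3}\sum_{0\le i<j\le h}(j-i)^2\ge\frac{h^4}{96k^3}\ge ck.$$
Since $R_k'=-2\partial_\rho R_k$, this proves the second claim. For the first, keep the terms with $|i-j|<h$ in the definition of $g_k$. This gives $g_k\ge h/(2k)\ge c$. ∎

**Lemma 2.** Let $s>0$, $\delta\in\mathcal J_k$ and $\varepsilon\le c$. Suppose that
$$\|M_l-g_l(\delta)\theta\theta^\top\|\le\varepsilon s\qquad\text{for }l=k\text{ and }l=2k .$$
Then $|\hat\delta_k-\delta|\le C\varepsilon/k$ and $L(\hat\theta_k,\theta)\le C\varepsilon^2s$. For $k=1$, the second conclusion needs the hypothesis only for $l=1$.

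*Proof.* Weyl's inequality gives $|T_l-sg_l(\delta)|\le\varepsilon s$. Since $g_k(\delta)\ge c$, we get $T_k\ge cs$ and $|T_{2k}/T_k-R_k(\delta)|\le C\varepsilon$. By the definition of $\hat\delta_k$, also $|R_k(\hat\delta_k)-R_k(\delta)|\le C\varepsilon$. Lemma 1(c) now gives the first conclusion.

By Lemma 1(a), $|g_k(\hat\delta_k)-g_k(\delta)|\le C\varepsilon$. For $k=1$ this is automatic, because $g_1\equiv1$. Hence $|\|\hat\theta_k\|^2-s|\le C\varepsilon s$.

Let $\Pi$ be the orthogonal projection onto $\theta^\perp$. Applying it to $M_kv_k=T_kv_k$ gives $\|\Pi v_k\|\le\varepsilon s/T_k\le C\varepsilon$. The bounds on the length and the direction give the second conclusion. ∎

To control $M_k$, define
$$G_k=\frac1{m_k}\sum_j\bar\eta_j^2\in[0,1],\qquad \zeta_k=\frac{\sum_j\bar\eta_j\bar\xi_j}{m_k\sqrt{G_k}},\qquad N_k=\frac1{m_k}\sum_j\bar\xi_j\bar\xi_j^\top-\frac Ik,$$
with $\zeta_k=0$ if $G_k=0$. Then
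$$M_k=G_k\theta\theta^\top+\sqrt{G_k}\,(\theta\zeta_k^\top+\zeta_k\theta^\top)+N_k. \tag{3}$$
Put $Z_k=\|N_k\|+\|\zeta_k\|^2$. Since $2\sqrt{sG_k}\,\|\zeta_k\|\le sG_k+\|\zeta_k\|^2$, we have
$$T_k\le2sG_k+Z_k. \tag{4}$$

**Lemma 3.** There is an absolute constant $A$ such that, for $y\ge d$ and $1\le k\le n$:

(a) $\mathbb P(Z_k>A\tau_k(y))\le e^{-2y}$.

(b) With probability at least $1-e^{-y}$,
$$\|M_k-g_k(\delta)\theta\theta^\top\|\le C\big[\mathbf 1_{k>1}\,s\sqrt{ky/n}+\sqrt{sy/n}+\tau_k(y)\big].$$

(c) If $\delta>0$, then with probability at least $1-2e^{-y}$,
$$G_k\le\frac4{k\delta}+\frac{8y}{n\delta}\qquad\text{simultaneously for all }k\in\mathcal K .$$

*Proof.* The vectors $\sqrt k\,\bar\xi_j$ are i.i.d., isotropic and 1-sub-Gaussian. Conditionally on the labels, $\sqrt{km_k}\,\zeta_k$ is 1-sub-Gaussian. Apply (F1) at level $3y$. Each of the bounds $\|N_k\|\le C\tau_k(y)$ and $\|\zeta_k\|^2\le Cy/n$ fails with probability at most $e^{-3y}$. This proves (a).

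The variables $\bar\eta_j^2\in[0,1]$ are i.i.d., because each depends only on the flips inside its own block. By Hoeffding's inequality, $|G_k-g_k|\le C\sqrt{ky/n}$ except with probability $e^{-3y}$. Also $G_1=g_1=1$. Together with (3), this proves (b).

Lemma 1(b) and (F2) give $\mathbb Ee^{\bar\eta_j^2/(4g_k)}\le\sqrt2$. By Markov's inequality,
$$\mathbb P\big(G_k>4g_k(1+y/m_k)\big)\le(\sqrt2/e)^{m_k}e^{-y}.$$
The $m_k$, $k\in\mathcal K$, are distinct positive integers, so these probabilities sum to at most $2e^{-y}$. Now use $g_k\le1/(k\delta)$ and $km_k\ge n/2$. ∎

### 3.2 Analysis for general weights

Define
$$W=\sum_{k\in\mathcal K}Z_k\,\mathbf 1\{Z_k>A\tau_k(w_k)\}.$$
For $s>0$, let $k_*$ be the smallest element of $\{1,2,4,\dots\}$ with $k_*b>1/2$. Then $k_*=1$ or $k_*b\le1$. Since $nb\ge\Lambda$, we have $k_*\in\mathcal K$ whenever $\Lambda\ge2$.

**Proposition 4.**

(a) We always have $L\le C(s+W)$.

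(b) There is an absolute constant $C_1$ with the following property. If $\Lambda\ge2$, $y\ge d$ and $\Lambda\ge C_1\max\{w_{k_*},y\}$, then $\mathbb P(L>Csy/\Lambda)\le e^{-y}$.

*Proof of (a).* If $k$ is significant and $Z_k\le A\tau_k(w_k)$, then $Z_k\le T_k/2$. So (4) gives
$$k\text{ significant and }Z_k\le A\tau_k(w_k)\quad\Longrightarrow\quad T_k\le4sG_k. \tag{5}$$
By (4) and (5), every significant $k$ has $T_k\le4s+W$. Lemma 1(c) then gives $\|\hat\theta\|^2\le C(s+W)$, which proves (a).

*Proof of (b).* Suppose that $H\ge1$, $kb\ge1/H$, and either $k=1$ or $kb\le H$. Let $d\le x\le\Lambda$. Using $\Lambda\le ns\le nb$ and $b/n=s^2/\Lambda$ in Lemma 3(b), we get
$$\|M_k-g_k(\delta)\theta\theta^\top\|\le Cs\sqrt{Hx/\Lambda}\qquad\text{with probability at least }1-e^{-x}. \tag{6}$$

*Step 1: a good event.* Put $z=c_*\Lambda$, where $c_*$ is a small absolute constant. Take $C_1$ large enough that $z\ge7\max\{w_{k_*},y\}$. Let $\mathcal E$ be the event on which:

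1. $T_{k_*}\ge s/4$;
2. $Z_k\le A\tau_k(\max\{z,w_k\})$ for all $k\in\mathcal K$;
3. if $\delta>0$, then $G_k\le4/(k\delta)+8z/(n\delta)$ for all $k\in\mathcal K$.

Since $k_*\delta\le1$, we have $g_{k_*}(\delta)\ge1/3$. By (6) with $H=2$ and $x=z$, the first condition fails with probability at most $e^{-z}$ when $c_*$ is small. The second fails with probability at most $\sum_ke^{-z-w_k}\le e^{-z}$. With Lemma 3(c), this gives $\mathbb P(\mathcal E^c)\le4e^{-z}$.

*Step 2: the selected scale has the right order.* Work on $\mathcal E$. For small $c_*$,
$$2A\tau_{k_*}(w_{k_*})\le2A\tau_{k_*}(z)\le2As(\sqrt{2c_*}+c_*)<s/4,$$
so $k_*$ is significant.

If $s\ge4$, then $k_*=1$ and $Q_1=1$, so $\hat k=1$. Now suppose $s<4$. Then $1/2<k_*b\le9/2$, and
$$Q_{\hat k}\ge Q_{k_*}\ge\min\Big\{\frac s{4\sqrt{2b}},\sqrt{\frac{2b}9}\Big\}\ge\frac s{6\sqrt b}. \tag{7}$$

Every significant $k$ satisfies
$$T_k\le4sG_k+A\tau_k(z).$$
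Indeed, use (5) if $w_k\ge z$, and (4) otherwise. Also, if $T_k\le u+v$ with $u,v\ge0$, then $Q_k\le\sqrt k\,u+\sqrt v$, because $\min\{\sqrt k\,v,1/\sqrt k\}\le\sqrt v$. This gives three bounds for significant $k$.

- Since $G_k\le1$, we may take $u=4s+A\sqrt{z/(nk)}$ and $v=Az/n$. So $Q_k\le4s\sqrt k+C\sqrt{z/n}$.
- If $s\le\delta$, condition 3 allows $u=16s/(k\delta)+A\sqrt{z/(nk)}$ and $v=(32+A)z/n$. As $b\le2\delta$, we get $Q_k\le32s/(b\sqrt k)+C\sqrt{z/n}$.
- If $s>\delta$, then $Q_k\le1/\sqrt k\le2s/(b\sqrt k)$.

Now $\sqrt{z/n}=\sqrt{c_*}\,s/\sqrt b$. For small $c_*$, every significant $k$ therefore satisfies
$$Q_k\le\frac s{\sqrt b}\Big[32\min\Big\{\sqrt{kb},\frac1{\sqrt{kb}}\Big\}+\frac1{12}\Big].$$
Comparing with (7) gives $1/B\le\hat kb\le B$.

*Step 3: a union bound over boundedly many scales.* On $\mathcal E$, the scale $\hat k$ lies in the deterministic set
$$\mathcal G=\{k\in\mathcal K:\ kb\ge1/B,\ \text{and either }k=1\text{ or }kb\le B\}.$$
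This set has at most 40 elements, and $\delta\in\mathcal J_k$ for each of them.

Apply (6) with $H=2B$ and $x=7y$ to each $k\in\mathcal G$, and also to $2k$ when $k>1$. For large $C_1$, Lemma 2 applies with $\varepsilon=C\sqrt{y/\Lambda}$. Thus $L\le Csy/\Lambda$, except with probability at most $80e^{-7y}+4e^{-z}\le e^{-y}$. ∎

### 3.3 Choosing the weights

We have $nb\le2n\delta$ if $s\le\delta$, and $nb=\Lambda(b/s)^2\le4\Lambda$ otherwise. Hence
$$k_*\le1/\delta,\qquad \frac n{2k_*}\le nb\le2n\delta+4\Lambda. \tag{8}$$

*Proof of Theorem 1(a).* Take
$$w_{2^j}=D+2\log(3+\min\{j,J-j\}).$$
Then $\sum_ke^{-w_k}\le2e^{-D}\sum_{i\ge3}i^{-2}\le e^{-D}$. By Lemma 3(a), $W=0$ with probability at least $1-e^{-D}$. So $L\le Cs$ with that probability, for every $(\theta,\delta)$.

For $\Lambda\ge2$, (8) gives $w_{k_*}\le D+C\lambda_P(\delta)+C\log(e+\Lambda)$. Hence there is an absolute $C_2\ge2$ such that Proposition 4(b) applies with $y=D$ whenever $\Lambda\ge C_2\max\{D,\lambda_P(\delta)\}$. It gives $L\le Cr_D$ with probability at least $1-e^{-D}$.

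If $\Lambda\le C_2D$, then $s\le C_2r_D$, so the bound $L\le Cs$ suffices. All remaining parameters lie in the stated window. ∎

*Proof of Theorem 1(b).* Take $w_k=d+\log(n/k)$, so that $\sum_ke^{-w_k}\le e^{-d}$. Split the range of $Z_k$ at the points $A\tau_k(iw_k)$, $i\ge1$. Lemma 3(a) and the bound $\tau_k(y)\le2y/\sqrt{nk}$, valid for $y\ge1$, give
$$\mathbb EW\le\sum_{k\in\mathcal K}\sum_{i\ge1}\frac{2A(i+1)w_k}{\sqrt{nk}}\,e^{-2iw_k}\le C\sum_{k\in\mathcal K}\frac{e^{-w_k}}{\sqrt{nk}}\le\frac{Ce^{-d}}n .$$
By Proposition 4(a),
$$\mathbb EL\le\mathbb E\min\{L,Cs\}+Ce^{-d}/n. \tag{9}$$

For $\Lambda\ge2$, (8) gives $w_{k_*}\le d+C\lambda_E(\delta)+C\log(e+\Lambda)$. So for a large absolute $C_2$ and $\Lambda\ge C_2\max\{d,\lambda_E(\delta)\}$, Proposition 4(b) holds for every $y\in[d,\Lambda/C_1]$. Integrating this tail bound gives
$$\mathbb E\min\{L,Cs\}\le Csd/\Lambda+Cse^{-\Lambda/C_1}\le Cr_d .$$

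If $\Lambda\le C_2d$, use (9) and $s\le C_2r_d$. Inside the window, use (9) and $s\ge\Lambda/n>1/n$. ∎

## 4. Proof of Theorem 2

From now on the noise is standard Gaussian. The main step is a divergence bound with the correct dependence on $\delta$. The reduction to one dimension follows the approach of [WZ] for independent labels. Filter recursions were used to bound divergences for discrete emissions in [AGN].

**Lemma 5.** Let $s>0$.

(a) $\mathrm{KL}(P_{\theta,\delta}\|P_0)\le5\Lambda$.

(b) If $\|\theta'\|=\|\theta\|$, then $\mathrm{KL}(P_{\theta,\delta}\|P_{\theta',\delta})\le\dfrac{5\Lambda}{2s}\|\theta-\theta'\|^2$.

(c) If $\delta>0$ and $\delta'=(1-\varepsilon)\delta$ with $0\le\varepsilon\le1/2$, then
$$\mathrm{KL}(P_{\theta,\delta}\|P_{\theta,\delta'})\le C\varepsilon^2\,\frac{n\delta s^2}{(s+\delta)^2}.$$

*Proof.* Put $t=\sqrt s$ and $X_i=\langle Y_i,\theta\rangle/t$. Under $P_{\theta,\delta}$ we have $X=t\eta+\omega$, where $\omega\sim N(0,I_n)$ is independent of $\eta$.

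*Step 1: the posterior log-odds.* Let $f_\rho(a)=\operatorname{artanh}(\rho\tanh a)$. This function is odd, and
$$0\le f_\rho'(a)=\frac{\rho(1-\tanh^2a)}{1-\rho^2\tanh^2a}\le\rho.$$
For $x\in\mathbb R^n$, define
$$h_1=0,\qquad a_i=h_i+tx_i,\qquad h_{i+1}=f_\rho(a_i).$$
Bayes' rule gives $\mathbb E[\eta_i\mid X_1,\dots,X_{i-1}]=\tanh h_i(X)$. Let $\tilde h_i$ be given by the same recursion run backwards from $\tilde h_n=0$. Reversibility and the Markov property give
$$\mathbb E[\eta_i\mid X]=\tanh u_i(X),\qquad u_i=h_i+tx_i+\tilde h_i .$$

Suppose $\delta>0$ and put $\kappa=s/\delta$. Let $U$ be either $a_i$ or $u_i$. It is an odd function of $x$, and $|\partial_jU|\le t\rho^{|i-j|}$. Since $\sum_j\rho^{|i-j|}\le1/\delta$, the function $U$ is $\sqrt\kappa$-Lipschitz and
$$|U(t\eta+\omega)-U(\omega)|\le\kappa .$$
By oddness and (F3), $U(\omega)$ has variance proxy $\kappa$. For $\kappa\le1$ it follows that
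$$\mathbb EU(X)^2\le4\kappa,\qquad \mathbb E\sinh^2(2U(X))=\frac{\mathbb E\cosh(4U(X))-1}2\le\frac{e^{4\kappa}e^{8\kappa}-1}2\le C\kappa. \tag{10}$$
Consequently, for all $\kappa$,
$$\mathbb E\tanh^2u_i(X)\le\min\{1,4\kappa\}\le5s/b. \tag{11}$$
The final bound is trivially true for $\delta=0$ as well.

*Step 2: parts (a) and (b).* The function $F(x)=\log\mathbb E_\eta e^{t\langle x,\eta\rangle}$ is convex, and $\partial_iF=t\tanh u_i$. The log-likelihood ratio is
$$\log\frac{dP_{\theta,\delta}}{dP_0}=F(X)-\frac{ns}2.$$
Hence $\Phi(\alpha)=\mathbb EF(\alpha t\eta+\omega)$ is convex, and (11) gives
$$\Phi'(1)=s\sum_i\mathbb E[\eta_i\tanh u_i(X)]=s\sum_i\mathbb E\tanh^2u_i(X)\le5\Lambda .$$

Jensen's inequality gives $\Phi(0)\le ns/2$. Therefore
$$\mathrm{KL}(P_{\theta,\delta}\|P_0)=\Phi(1)-ns/2\le\Phi(1)-\Phi(0)\le5\Lambda.$$

For (b), put $\alpha=\langle\theta,\theta'\rangle/s$. Under $P_{\theta,\delta}$, the vector $(\langle Y_i,\theta'\rangle/t)_{i\le n}$ has the law of $\alpha t\eta+\omega$. So the divergence equals $\Phi(1)-\Phi(\alpha)\le5\Lambda(1-\alpha)$. Finally, $1-\alpha=\|\theta-\theta'\|^2/(2s)$.

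*Step 3: part (c).* If $s\ge\delta$, bound the divergence by that of the label sequences. The latter is at most
$$\frac{n(\delta-\delta')^2}{\delta'(1-\delta')}\le4n\delta\varepsilon^2,$$
which suffices.

Now let $s<\delta$. The components orthogonal to $\theta$ are independent noise, so only $X$ matters. Let $h_i'$ be the forward recursion with $\rho'=1-2\delta'$, applied to the same data. We have
$$|\partial_\rho f_\rho(a)|=\frac{|\tanh a|}{1-\rho^2\tanh^2a}\le\frac{|\sinh2a|}2,$$
and therefore
$$|h_{i+1}-h_{i+1}'|\le\varepsilon\delta\,|\sinh2a_i|+\rho'\,|h_i-h_i'| .$$
Take $L^2(P_{\theta,\delta})$ norms, and use (10) and $1-\rho'\ge\delta$. This gives $\mathbb E(h_i-h_i')^2\le C\varepsilon^2\kappa$ for every $i$.

Let $\varphi$ be the standard normal density. Given the past, $X_i$ has density $p_{h_i}$ under $\delta$ and $p_{h_i'}$ under $\delta'$, where
$$p_h(x)=\varphi(x)e^{-s/2}(\cosh tx+\tanh h\,\sinh tx)\ge\varphi(x)e^{-s/2}e^{-t|x|}.$$
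Since $t\le1$,
$$\mathrm{KL}(p_h\|p_{h'})\le\chi^2(p_h\|p_{h'})\le(h-h')^2\int\varphi(x)e^{t|x|}\sinh^2(tx)\,dx\le Cs(h-h')^2 .$$
The chain rule bounds the total divergence by $Cns\,\varepsilon^2\kappa=C\varepsilon^2ns^2/\delta$, as required. ∎

*Proof of Theorem 2(a).* Put $\varepsilon^2=\min\{1,d/\Lambda\}/400$. By the Gilbert–Varshamov bound, there is a set $\Sigma\subset\{\pm1\}^{d-1}$ with $|\Sigma|\ge e^{(d-1)/8}$ and pairwise Hamming distances at least $(d-1)/4$. In particular $|\Sigma|\ge2$. For $\sigma\in\Sigma$, set
$$\theta_\sigma=\sqrt s\,\Big(\sqrt{1-\varepsilon^2},\ \frac{\varepsilon\sigma}{\sqrt{d-1}}\Big).$$
These vectors have squared norm $s$ and positive inner products. For $\sigma\ne\sigma'$,
$$s\varepsilon^2\le L(\theta_\sigma,\theta_{\sigma'})=\|\theta_\sigma-\theta_{\sigma'}\|^2\le4s\varepsilon^2.$$
By Lemma 5(b), the corresponding laws $P_\sigma$ have pairwise divergences at most $10\Lambda\varepsilon^2\le d/40$.

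Since $\sqrt L$ is a pseudometric, the events $\mathcal A_\sigma=\{L(\hat\theta,\theta_\sigma)<s\varepsilon^2/4\}$ are disjoint. Note that $s\varepsilon^2/4=r_d/1600$. Suppose $P_\sigma(\mathcal A_\sigma)\ge3/4$ for all $\sigma$, and fix $\sigma_0$. Then some $\sigma\neq\sigma_0$ has
$$P_{\sigma_0}(\mathcal A_\sigma)\le\frac1{4(|\Sigma|-1)}\le\frac1{2|\Sigma|}.$$
By (F4),
$$\mathrm{KL}(P_\sigma\|P_{\sigma_0})\ge\tfrac34\log(2|\Sigma|)-\log2\ge\tfrac12\log|\Sigma|\ge d/32,$$
a contradiction. ∎

*Proof of Theorem 2(b) and (c).* These arguments are in the spirit of the adaptation lower bounds of Lepski [L], Brown and Low [BL] and Spokoiny [S]. If $\hat\theta$ succeeds at $(\theta,\delta)$, then (F4) and Lemma 5(a) give
$$P_0\Big(\tfrac23\|\theta\|<\|\hat\theta\|<\tfrac43\|\theta\|\Big)\ge\tfrac14e^{-10\Lambda}. \tag{12}$$

In (b), $\Lambda\le z$ at every $(\theta_i,\delta_i)$. Also $\|\theta_{i+1}\|=\|\theta_i\|/2$, so the events in (12) are disjoint. Their $P_0$-probabilities sum to at most 1, which proves (b).

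In (c), suppose $\hat\theta$ succeeds at a point with $\Lambda\ge d$. By Markov's inequality, the left side of (12) is at most $9Kd/(4ns)$. With (1) and $1\le d\le\Lambda$, this gives
$$\sqrt{n\delta}\le ns\le9Kd\,e^{10\Lambda}<e^{(11+\log(9K))\Lambda}.$$
Hence $\Lambda>c_K\log(n\delta)$. ∎

## 5. Proof of Theorem 3

Put $\Gamma=n\delta_0s^2/(s+\delta_0)^2$. Then
$$\frac{\delta_0}{\sqrt\Gamma}=\sqrt{\frac{\delta_0}n}\Big(1+\frac{\delta_0}s\Big),\qquad \frac14\min\Big\{n\delta_0,\frac{ns^2}{\delta_0}\Big\}\le\Gamma\le\min\Big\{n\delta_0,\frac{ns^2}{\delta_0}\Big\}.$$
In the second regime of the theorem, $\Gamma\ge1/4$.

### 5.1 Lower bounds

Apply Lemma 5(c) with $\delta=\delta_0$ and $\varepsilon=c\min\{1,\Gamma^{-1/2}\}$. The divergence is at most a small constant. Le Cam's two-point bound gives a risk of at least $c\,\delta_0\min\{1,\Gamma^{-1/2}\}$, even if $\theta$ is known.

For the first regime, draw $\theta$ uniformly from $\{\pm\sqrt{s/d}\}^d$. Let $\bar P_\delta$ be the resulting law of the data, for $\delta\in\{\delta_0/2,\delta_0\}$. If $(\theta',\eta')$ is an independent copy of $(\theta,\eta)$, then
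$$1+\chi^2(\bar P_\delta\|P_0)=\mathbb E\exp\Big(\langle\theta,\theta'\rangle\sum_i\eta_i\eta_i'\Big).$$

The product $(\eta_i\eta_i')$ is a stationary symmetric chain with flip probability $2\delta(1-\delta)\in[\delta_0/2,1/2]$. By Lemma 1 with $k=n$, its sum has variance proxy $2n/\delta_0$. The variable $\langle\theta,\theta'\rangle$ has variance proxy $s^2/d$. So (F2) gives
$$1+\chi^2(\bar P_\delta\|P_0)\le\mathbb E\exp\Big(\frac{n\langle\theta,\theta'\rangle^2}{\delta_0}\Big)\le\Big(1-\frac{2ns^2}{\delta_0d}\Big)^{-1/2}.$$
If $ns^2\le c\,\delta_0d$, both mixtures are within total variation distance $1/4$ of $P_0$. Le Cam's bound then gives a risk of at least $c\,\delta_0$.

### 5.2 Upper bounds

The estimator $\hat\delta=0$ has risk at most $\delta_0$. This covers the first regime, and also the case of bounded $\Gamma$. We may therefore assume that $\Gamma$, and hence $n\delta_0$, exceeds a large constant.

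Put $n'=\lfloor n/2\rfloor$, $k=\lfloor1/\delta_0\rfloor$ and $m=\lfloor n'/k\rfloor$. Then
$$2k\le n',\qquad cn\delta_0\le m\le n\delta_0,\qquad \delta\in\mathcal J_k,\qquad g_k(\delta)\ge1/3.$$

*Step 1: find a direction.* We construct a unit vector $v$ from the first $n'$ observations such that
$$s':=\langle v,\theta\rangle^2\ge c\min\{s,\delta_0\}\qquad\text{with probability at least }1-2e^{-c\Gamma}. \tag{13}$$
If $\theta$ is known, take $v=\theta/\|\theta\|$. Otherwise assume $d\le\gamma ns^2/\delta_0$, where $\gamma$ is a small absolute constant.

Let $X$ be the $d\times m$ matrix with columns $\sqrt k\,\bar Y_j$, and let $v$ be its top left singular vector. We can write
$$X=\sqrt\mu\,u\nu^\top+\Xi,\qquad u=\theta/\|\theta\|,\qquad \mu=ks\sum_{j\le m}\bar\eta_j^2.$$
Here $\nu$ is a unit vector determined by the labels, and $\Xi$ is an independent standard Gaussian matrix. By Hoeffding's inequality, $\mu\ge cns$ with probability at least $1-e^{-cm}$. Condition on labels with this property.

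Put $p=\min\{d,m\}$ and $q=\max\{d,m\}$. Let $(S,a)=(XX^\top,u)$ if $d\le m$, and $(S,a)=(X^\top X,\nu)$ otherwise. Then
$$S=qI_p+\mu\,aa^\top+\Delta,$$
where $\Delta$ consists of a centered Wishart matrix and two cross terms. The cross terms involve the vector $\Xi\nu$ or $\Xi^\top u$, respectively, which is standard Gaussian in $\mathbb R^p$. Let $p\le y\le q$. By (F1), with probability at least $1-e^{-y}$, this vector has norm at most $C\sqrt y$ and
$$\|\Delta\|\le C(\sqrt{qy}+\sqrt{\mu y}).$$

Choose $y=\max\{p,\gamma\Gamma\}$. For small $\gamma$ we have $\gamma\Gamma\le m$, so $y\le q$. We also have $qy\le\gamma(ns)^2$:

- if $d\le m$, then $q\le n\delta_0$ and $y\le\gamma ns^2/\delta_0$;
- if $d>m$, then $y=m\le n\delta_0$ and $q=d\le\gamma ns^2/\delta_0$.

Thus $y\le\sqrt{qy}\le C\sqrt\gamma\,\mu$, and $\|\Delta\|\le\mu/8$ for small $\gamma$. The top eigenvector $\hat a$ of $S$ then satisfies
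$$\langle\hat a,a\rangle^2\ge1-2\|\Delta\|/\mu\ge3/4.$$

If $d\le m$, then $v=\hat a$ and $s'\ge3s/4$. If $d>m$, then $v=X\hat a/\|X\|$, where $\|X\|^2\le d+2\mu$ and
$$|u^\top X\hat a|\ge\sqrt{3\mu/4}-C\sqrt y\ge\sqrt\mu/2.$$
In this case
$$s'\ge\frac{s\mu}{4(d+2\mu)}\ge c\min\Big\{s,\frac{ns^2}d\Big\}\ge c\min\{s,\delta_0\}.$$
This proves (13).

*Step 2: estimate $\delta$ in one dimension.* Project the next $n'$ observations onto $v$, and compute the estimator $\hat\delta_k$ of Section 2 from these scalars.

Condition on the labels and noise of the first half. The projected data then follow the model in dimension one with squared signal $s'$, except that the first label need not be uniform. This does not affect the law of $(M_k,M_{2k})$, because these statistics are invariant under a global sign change and the noise is symmetric.

Work on the event in (13), and let $1\le y\le c\Gamma$, so that $y\le n\delta_0$. By Lemma 3(b), with conditional probability at least $1-2e^{-y}$, both $l=k$ and $l=2k$ satisfy
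$$|M_l-s'g_l(\delta)|\le C(s'+\delta_0)\sqrt{\frac y{n\delta_0}}\le Cs'\sqrt{\frac y\Gamma}.$$
Lemma 2 then gives $|\hat\delta_k-\delta|\le C\delta_0\sqrt{y/\Gamma}$.

We always have $|\hat\delta_k-\delta|\le B/k\le C\delta_0$. Integrating the tail bound gives
$$\mathbb E|\hat\delta_k-\delta|\le C\delta_0\big(\Gamma^{-1/2}+e^{-c\Gamma}\big)\le\frac{C\delta_0}{\sqrt\Gamma}.$$
This completes the proof. ∎

## References

[AGN] K. Abraham, E. Gassiat and Z. Naulet. Fundamental limits for learning hidden Markov model parameters. *IEEE Trans. Inform. Theory* 69 (2023).

[BL] L. D. Brown and M. G. Low. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24 (1996).

[DS] L. Dümbgen and V. Spokoiny. Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29 (2001).

[KaN] I. Kaddouri and M. Ndaoud. Sharp and adaptive cluster recovery in slowly mixing Gaussian hidden Markov models. arXiv:2610.09123 (2026).

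[KN] V. Karagulyan and M. Ndaoud. Adaptive mean estimation in the hidden Markov sub-Gaussian mixture model. arXiv:2406.12446 (2024).

[L] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).

[N] C. M. Newman. Gaussian correlation inequalities for ferromagnets. *Z. Wahrsch. Verw. Gebiete* 33 (1975).

[S] V. Spokoiny. Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24 (1996).

[T] A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.

[V] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.

[WZ] Y. Wu and H. H. Zhou. Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. *Math. Stat. Learn.* 4 (2021).

[ZW] Y. Zhang and N. Weinberger. Mean estimation in high-dimensional binary Markov Gaussian mixture models. *Advances in Neural Information Processing Systems* 35 (2022). arXiv:2206.02455.
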